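\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{framed}
\usepackage{booktabs}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\tl}{\widetilde{\lambda}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\bbox}{box}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\Move}{Move}

\title{Optimal Explainable $k$-Means and\\ Near-optimal Explainable $k$-Medians in $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

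\begin{document}
\maketitle

\begin{abstract}
We study explainable clustering in the model of Dasgupta, Frost, Moshkovitz, and Rashtchian (ICML 2020), where the clusters must be the $k$ leaves of a decision tree whose nodes compare one coordinate with a threshold. We give a randomized polynomial-time algorithm that is $O(k)$ competitive with $k$-means. The best previous guarantee was $O(k\log\log k)$, due to Gupta, Pittu, Svensson, and Yuan (FOCS 2023). Our bound matches the known lower bound, so the price of explainability for $k$-means is $\Theta(k)$, as they conjectured. We also give an algorithm that is $O(p\log k\,(\log\log k)^{1/p})$ competitive with $k$-medians in $\ell_p$. For the Euclidean norm, this improves the previous guarantee of $O(\log^{5/4}k\,\log\log k)$ and is within a factor $O(\sqrt{\log\log k})$ of the lower bound.
\end{abstract}

\section{Introduction}

A $k$-means or $k$-medians clustering sends each point to the nearest of $k$ centers. This rule involves every feature of the point and every center, so it gives a person little insight into why the point ended up where it did. \citet{DFMR20} proposed to describe clusters by a \emph{threshold tree} instead. Each internal node of such a tree tests whether $x_i\le\theta$ for one coordinate $i$ and one threshold $\theta$, and each of the $k$ leaves is a cluster. A point's cluster is then explained by the tests on its path from the root.

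Suppose that a threshold tree $T$ splits a data set $X\subset\bbR^d$ into clusters $P_1,\dots,P_k$. Its $k$-means cost and its $k$-medians cost in $\ell_p$ are
$$
\cost_{\ell_2^2}(X,T)=\sum_{j=1}^k\min_{y\in\bbR^d}\sum_{x\in P_j}\norm{x-y}_2^2,
\qquad
\cost_{\ell_p}(X,T)=\sum_{j=1}^k\min_{y\in\bbR^d}\sum_{x\in P_j}\norm{x-y}_p .
$$
The \emph{price of explainability} is the largest ratio, over all data sets in all dimensions, between the cost of the best threshold tree and the cost of the best unconstrained clustering.

\citet{MS21} bounded this price by $O(\log k\log\log k)$ for $k$-medians in $\ell_1$, by $O(k\log k\log\log k)$ for $k$-means, and by $O(\log^{3/2}k)$ for $k$-medians in $\ell_2$. The first case has since been settled: the answer is $(1+o(1))\ln k$ \citep{GPSY23}. The other two have remained open. For $k$-means, \citet{GPSY23} proved an upper bound of $O(k\log\log k)$ and conjectured that the lower bound of $\Omega(k)$ is the truth. For $k$-medians in $\ell_2$, the known bounds were $\Omega(\log k)$ \citep{MS21} and $O(\log^{5/4}k\log\log k)$ \citep{MPS25}.

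\subsection{Our results}

We determine the price of explainability for $k$-means up to a constant factor, and for $k$-medians in $\ell_2$ up to a factor $O(\sqrt{\log\log k})$. Table~\ref{table:results} compares our bounds with earlier ones. Both algorithms look only at a set $C$ of $k$ reference centers. The cost of $C$, written $\cost(X,C)$, is defined in Section~\ref{sec:prelim}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
 & Lower bound & Best previous upper bound & This paper\\
\midrule
$k$-means & $\Omega(k)$ & $O(k\log\log k)$ & $O(k)$\\
$k$-medians in $\ell_2$ & $\Omega(\log k)$ & $O(\log^{5/4}k\,\log\log k)$ & $O(\log k\sqrt{\log\log k})$\\
$k$-medians in $\ell_p$, $p>1$ & & $O(p\log^{1+1/p-1/p^2}k\,\log\log k)$ & $O(p\log k\,(\log\log k)^{1/p})$\\
\bottomrule
\end{tabular}
\caption{Bounds on the price of explainability. The previous upper bounds are due to \citet{GPSY23} for $k$-means and to \citet{MPS25} for $k$-medians.}
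\label{table:results}
\end{table}

\begin{theorem}\label{thm:means}
Given $k$ centers $C\subset\bbR^d$, one can construct in randomized polynomial time a threshold tree $T$ with $k$ leaves such that, for every data set $X$,
$$\E[\cost_{\ell_2^2}(X,T)]\le O(k)\cdot\cost_{\ell_2^2}(X,C).$$
\end{theorem}

\citet{EMN22} and \citet{GJPS21} showed that for every $k$ there is a data set on which every threshold tree with $k$ leaves costs $\Omega(k)$ times the $k$-means optimum. Taking $C$ to be an optimal solution in Theorem~\ref{thm:means}, we obtain the following.

\begin{corollary}
The price of explainability for $k$-means is $\Theta(k)$.
\end{corollary}

\begin{theorem}\label{thm:medians}
Let $1\le p<\infty$. Given $k\ge 3$ centers $C\subset\bbR^d$, one can construct in randomized polynomial time a threshold tree $T$ with $k$ leaves such that, for every data set $X$,
$$\E[\cost_{\ell_p}(X,T)]\le O\big(p\log k\,(\log\log k)^{1/p}\big)\cdot\cost_{\ell_p}(X,C).$$
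\end{theorem}

The constants in both theorems are absolute. The one in Theorem~\ref{thm:means} is large, and we have not tried to reduce it. Theorem~\ref{thm:medians} improves the known bound for every fixed $p>1$, but it does not reach $O(\log k)$; whether that bound holds for $p=2$ remains open. \citet{GPSY23} also conjectured that one particular algorithm, the $k$-means version of Random Thresholds, is $O(k)$ competitive. Our algorithm is different, and we make no claim about theirs.

\subsection{Related work}

\citet{DFMR20} gave a greedy algorithm with guarantees $O(k)$ for $k$-medians in $\ell_1$ and $O(k^2)$ for $k$-means. Random cuts were introduced independently by \citet{MS21}, \citet{GJPS21}, and \citet{EMN22}; the last of these papers obtained $O(k\log k)$ for $k$-means. The optimal order $\log k$ in $\ell_1$ was reached by \citet{GPSY23} and \citet{MS23}. Bounds that depend on the dimension were given by \citet{LM21}, \citet{EMN22}, and \citet{CH22}. \citet{MS22} showed that a tree with $(1+\delta)k$ leaves achieves a polylogarithmic ratio for $k$-means. \citet{Kul26} considers private, deterministic, and $\ell_p^p$ variants of the problem.

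We use several ideas from this literature. Cutting pieces off a \emph{main part}, with a threshold density that grows with the distance from a fixed point, comes from the $\ell_2$ algorithm of \citet{MS21}. \citet{MPS25} extended it to $\ell_p$ and called the fixed point an \emph{anchor}. The principle that $k$-means cuts should keep away from the centers is present in \citet{MS21}, \citet{GJPS21}, and \citet{EMN22}. Analysis by exponential clocks is due to \citet{GPSY23} and \citet{MS23}. Bounding the cost of a separated point through a fallback center and the competitive ratio itself follows \citet{MS21} and \citet{MPS25}. The new ingredients are the labels and protected boxes of Section~\ref{sec:means}, the use of a maximal inequality to filter cuts, and the joint application of H\"older's inequality over time and coordinates in Section~\ref{sec:medians}.

\section{Preliminaries}\label{sec:prelim}

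Let $C$ be a set of $k\ge2$ distinct centers, and put
$$\cost_{\ell_2^2}(X,C)=\sum_{x\in X}\min_{c\in C}\norm{x-c}_2^2,\qquad \cost_{\ell_p}(X,C)=\sum_{x\in X}\min_{c\in C}\norm{x-c}_p.$$
Every leaf of our trees contains exactly one center. We write $T(x)$ for the center in the leaf of $x$. Since $T(x)$ is a candidate for the center of that cluster, it suffices to bound the distance from $x$ to $T(x)$ for a single point $x$. We identify a node of the tree with the set of centers in its region. Running times count arithmetic operations on real numbers, including powers and roots.

A \emph{cut} is a pair $\omega=(i,\theta)\in\Omega=\{1,\dots,d\}\times\bbR$. Let $\Sep(a,b)$ be the set of cuts with $\theta$ between $a_i$ and $b_i$. Our thresholds have continuous distributions, so we ignore the null event that a cut passes through a center, an anchor, or the point being analyzed. A \emph{median} of a finite set $S$ is a point $\mu$ such that, for each $i$, at most half of the points $c\in S$ have $c_i<\mu_i$ and at most half have $c_i>\mu_i$.

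\medskip\noindent\textbf{Boxes.}
Let $\bbox(Y)$ be the smallest axis-parallel closed box containing $Y$. Outside Section~\ref{sec:medians}, unmarked norms, $\dist$, and $\diam$ are Euclidean.

\begin{lemma}\label{lem:box}
Let $Q$ be a box.
\begin{enumerate}
\item[(a)] For every point $y$, we have $\diam\bbox(Q\cup\{y\})\le\diam Q+\dist(y,Q)$.
\item[(b)] Let $z\in Q$, let $\sum_{y\in Y}\norm{y-z}^2\le s^2$, and let $Q'=\bbox(Q\cup Y)$. Then $\diam Q'\le\diam Q+\sqrt2\,s$, and $\dist(q,Q')\ge\dist(q,Q)-s$ for every point $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the vector of side lengths grows by a vector of norm $\dist(y,Q)$. In (b), suppose that the two ends of the $i$-th side move outward by $a_i$ and $b_i$. No point moves both ends, so $a_i^2+b_i^2\le\sum_{y\in Y}(y_i-z_i)^2$. Hence $\sum_i(a_i+b_i)^2\le2s^2$ and $\sum_i\max(a_i,b_i)^2\le s^2$. Both parts follow from the triangle inequality.
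\end{proof}

\noindent\textbf{Maximal inequality.}
We use the Hardy--Littlewood inequality in the following form \citep[Theorem~7.4]{Rudin}. If $\pi$ is a finite Borel measure on $\bbR$ and $a>0$, then
\begin{equation}\label{eq:HL}
\mathrm{Leb}\big\{\theta:\ \pi([\theta-w,\theta+w])>2wa\text{ for some }w>0\big\}\le 3\pi(\bbR)/a .
\end{equation}

\noindent\textbf{Clocks.}
Both algorithms repeatedly draw a cut with probability proportional to a finite measure on $\Omega$ that depends on the history. In the analysis, each cut occurs after an exponential waiting time whose rate is the total mass of that measure. This does not affect the distribution of the tree. Let $\omega_j$ be the $j$-th cut and $t_j$ its time. Let $\calF_t$ be the history up to time $t$, and let $\nu_t$ be the measure in force just before time $t$ (zero after the last cut). The compensation formula for point processes \citep{Bremaud} says that for every stopping time $s$ and every predictable function $g\ge0$,
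\begin{equation}\label{eq:comp}
\E\Big[\sum_{j:\,t_j>s}g(t_j,\omega_j)\Bigm|\calF_s\Big]=\E\Big[\int_s^\infty\!\!\int_\Omega g(t,\omega)\,d\nu_t(\omega)\,dt\Bigm|\calF_s\Big].
\end{equation}
Here ``predictable'' means that $g(t,\cdot)$ is determined by the history strictly before $t$.

\section{Algorithms Overview}

\noindent\textbf{$k$-means.}
Consider a node with $m$ centers and place the origin at an anchor point. If cuts arrive with density $2|\theta|$, then a center $q$ is cut off from the anchor after time about $1/\norm q^2$. Let $\Phi_t$ be the sum of $\norm q^2$ over the centers that remain with the anchor at time $t$. Each center contributes $O(1)$ to $\E\int\Phi_t\,dt$. So we will obtain a bound linear in $m$ if a point $x$ with center $c$ loses about $\Phi_t\norm{x-c}^2$ per unit of time.

The difficulty is to control where $x$ goes after it has been separated from $c$. The node may contain a few very distant centers, and we cannot afford to assume that $x$ ends up with one of them. Our algorithm therefore remembers $c$, even in nodes that no longer contain it. It gives $c$ a \emph{label} $R$ and maintains the invariant that the points with label at most $R$ fit, together with the anchor, in a box of diameter at most $R$. A cut whose purpose is to remove a center far from this box is not allowed to cross the box. Such a cut is unlikely to take $x$ with it, because $x$ is close to $c$. At a leaf, the anchor is the only center, so the label of $c$ bounds $\norm{c-T(x)}$.

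The algorithm does not know $x$, so each cut labels all the centers of the node, and only a few of them can get small labels. Priority goes to those closest to the cut, which are the most likely to have lost their points. We reject a cut if too many centers lie close to it. By the maximal inequality, few cuts are rejected.

Finally, a piece that has been cut off needs a new anchor, and the boxes must grow to contain it. At level $\ell$ of the recursion we let the box for label $R$ grow by only $O(\eta_\ell R)$, where $\sum_\ell\eta_\ell$ converges. This costs a factor polynomial in $1/\eta_\ell$, which is absorbed by the geometric decrease in the number of centers.

\medskip\noindent\textbf{$k$-medians in $\ell_p$.}
Here every node draws a cut with density proportional to $|\theta-z_i|^{p-1}$, where $z$ is the median of its centers. The expected loss of $x$ is an integral, over time and over $\Sep(x,c)$, of this density times a penalty. H\"older's inequality splits it into two factors. The first counts how often $x$ or $c$ is separated from the median, which happens $O(\log k)$ times. The second involves one cut at a time, and a fixed cut has a large penalty only during a short range of time scales.

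\section{Algorithm for $k$-means}\label{sec:means}

In this section, we describe the algorithm for $k$-means and prove Theorem~\ref{thm:means}.

\subsection{Labels}

A \emph{labeling with anchor $z$} is a function $\lambda:\bbR^d\to[0,\infty]$ that is finite at finitely many points and satisfies $\lambda(z)=0$. For $R\ge0$, let
$$Q_R(\lambda)=\bbox\{y:\lambda(y)\le R\}.$$
These boxes are nested and contain $z$. We say that $\lambda$ has \emph{width at most $\sigma$} if $\diam Q_R(\lambda)\le\sigma R$ for all $R\ge0$. If the width is at most $1$, then $\norm{y-z}\le\lambda(y)$ for every $y$.

To change the anchor to a point $y$, we use the labeling $\Move(\lambda,y,R)$. It gives label $0$ to $y$ and label $\max(\lambda(y'),R)$ to every other point $y'$. Its box for $R'$ is $\{y\}$ if $R'<R$, and is $\bbox(Q_{R'}(\lambda)\cup\{y\})$ otherwise. So Lemma~\ref{lem:box}(a) gives:
\begin{equation}\label{eq:move}
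\text{if }\dist(y,Q_R(\lambda))\le aR,\text{ then }\Move(\lambda,y,R)\text{ increases the width by at most }a.
\end{equation}

Fix $\eta\in(0,1/10]$ and a labeling $\lambda$ of width at most $1$. The \emph{scale} of a point $q$ is
$$R_q=\min\{R\ge0:\ \dist(q,Q_R(\lambda))\le\eta R\}.$$
The minimum exists because $Q_R(\lambda)$ is a right-continuous step function of $R$. The defining inequality holds for all $R\ge R_q$. Since $z\in Q_R(\lambda)$ and $\diam Q_R(\lambda)\le R$, we have
\begin{equation}\label{eq:scale}
\norm{q-z}/2\le R_q\le\norm{q-z}/\eta .
\end{equation}

\subsection{The algorithm}

The algorithm consists of the procedures \textsc{Partition} and \textsc{Build}, shown in Figures~\ref{fig:partition} and~\ref{fig:build}. \textsc{Partition} cuts pieces off a main part $M$ until enough centers have left it. It does so by aiming its cuts at a fixed set of centers, the \emph{targets}. Whenever we discuss one call of \textsc{Partition}, \emph{we place the origin at its anchor $z$}.

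Let $\nu$ be the measure on $\Omega$ with density $2|\theta|$ in every coordinate. For a point $c$ and a cut $\omega=(i,\theta)$, define the relative distance and the key by
$$u(c,\omega)=\frac{|c_i-\theta|}{|\theta|},\qquad\kappa(c,\omega)=\norm c^2\,u(c,\omega).$$
For all points $x,c$ and all $\delta\in[0,1/2]$,
\begin{align}
\int_{\Sep(x,c)}u(c,\omega)\,d\nu(\omega)&=\norm{x-c}^2,\label{eq:identity}\\
\nu\{\omega:u(c,\omega)\le\delta\}&\le8\delta\norm c^2.\label{eq:window}
\end{align}
For (\ref{eq:identity}), integrate $2|c_i-\theta|$ between $c_i$ and $x_i$. For (\ref{eq:window}), the threshold must have the sign of $c_i$ and satisfy $|c_i|/(1+\delta)\le|\theta|\le|c_i|/(1-\delta)$. This interval has measure $4\delta c_i^2/(1-\delta^2)^2\le8\delta c_i^2$.

\medskip\noindent\textbf{Records.}
For the current main part $M$, put
$$\Phi=\sum_{c\in M}\norm c^2,\qquad\near(c,\omega)=\sum_{c'\in M:\ u(c',\omega)\le u(c,\omega)}\norm{c'}^2 .$$
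When the procedure makes a cut $\omega$, it creates a \emph{record} $(c,\omega)$ for every center $c$ that is in $M$ just before the cut, and it freezes the value $\near(c,\omega)$. Let $\cross(c,\omega)$ be the sum of $\norm{c'}^2$ over the centers $c'$ that have a record $(c',\omega')$ with
$$\omega'\ne\omega\qquad\text{and}\qquad\kappa(c',\omega')\le\kappa(c,\omega).$$
Each center $c'$ is counted at most once, and only records of the present call are considered. The \emph{value} of a record is
$$\Lambda(c,\omega)=\frac6\eta\sqrt{\near(c,\omega)+\cross(c,\omega)}.$$
It can only increase as more records are created. The \emph{current labeling} $\tl$ assigns to a point $y$ the minimum of its input label $\lambda(y)$ and the current values of all its records. In particular, $\tl\le\lambda$.

\medskip\noindent\textbf{Admissible cuts.}
For a target $q\in M$, let $B_q=\bbox\{y:\tl(y)<R_q\}$, and let $K=1280/\eta^2$. A cut $\omega$ is \emph{admissible for $q$} if
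\begin{enumerate}
\item[(A1)] $\omega$ separates $q$ from the whole dilated box $(1+\eta/4)B_q$, and
\item[(A2)] $\norm q^2+\near(c,\omega)\le K\,\Phi\,u(c,\omega)$ for every $c\in M$.
\end{enumerate}

\begin{figure}[t]
\begin{framed}
\noindent\textsc{Partition}$(S,z,\lambda,N,\eta)$
\begin{enumerate}
\item Compute the scale $R_q$ of every $q\in S$ with respect to $\lambda$. The \emph{targets} are the $N$ centers of largest scale, with ties broken arbitrarily. Let $R^*$ be the smallest scale of a target. Scales and targets are never updated. Set $M=S$.
\item While $|S\setminus M|<N/2$:
\begin{enumerate}
\item Draw $\omega$ from $\nu$ restricted to the cuts that are admissible for some target in $M$. Let $q$ be such a target.
\item Create the records $(c,\omega)$ for $c\in M$, and recompute $\tl$.
\item Split the main part by $\omega$. The side of $z$ is the new main part. Output the other side $P$, which contains $q$, as a \emph{piece} $(P,q,\tl)$.
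\end{enumerate}
\item Output the main part $(M,\tl)$.
\end{enumerate}
\end{framed}
\caption{Cutting pieces off the main part.}\label{fig:partition}
\end{figure}

\begin{figure}[t]
\begin{framed}
\noindent\textsc{Build}$(S,h,\lambda,\ell)$, where $h\in S$ is the anchor of $\lambda$

\smallskip\noindent
If $|S|=1$, stop. Otherwise set $m=|S|$, $N=\lceil m/4\rceil$, and $\eta=\eta_\ell=\frac{1}{10(\ell+1)^2}$.
\begin{enumerate}
\item Run \textsc{Partition}$(S,h,\lambda,N,\eta)$.
\begin{itemize}
\item The main part $(M,\tl)$ becomes a child with anchor $h$ and labeling $\tl$.
\item Each piece $(P,q,\tl)$ with $|P|\le7m/8$ becomes a child with anchor $q$ and labeling $\Move(\tl,q,R_q)$.
\end{itemize}
\item If there is a piece $(P,q,\tl)$ with $|P|>7m/8$, let $\mu$ be a median of $P$, set $\lambda'=\Move(\tl,\mu,R_q)$, and run \textsc{Partition}$(P,\mu,\lambda',N,\eta)$. Write $R'_c$ for the scales in this call and $R^{**}$ for its smallest target scale.
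\begin{itemize}
\item Each piece $(P',q',\tl')$ becomes a child with anchor $q'$ and labeling $\Move(\tl',q',R'_{q'})$.
\item In the main part $(M',\tl')$, choose a center $h'$ with $R'_{h'}\le R^{**}$. The main part becomes a child with anchor $h'$ and labeling $\Move(\tl',h',R^{**})$.
\end{itemize}
\item Call \textsc{Build} on every child, with level $\ell+1$.
\end{enumerate}
\end{framed}
\caption{Threshold tree construction for $k$-means. The first call is \textsc{Build}$(C,h,\lambda,0)$, where $h$ is any center, $\lambda(h)=0$, and $\lambda=\infty$ elsewhere.}\label{fig:build}
\end{figure}

\subsection{Analysis}

Summing the following bound over $x\in X$, with $c$ the center closest to $x$, gives Theorem~\ref{thm:means}.

\begin{theorem}\label{thm:means-point}
The algorithm in Figure~\ref{fig:build} runs in polynomial time and returns a threshold tree $T$ with one center in each leaf. For every $x\in\bbR^d$ and every $c\in C$,
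$$\E\norm{x-T(x)}^2\le O(k)\cdot\norm{x-c}^2 .$$
\end{theorem}

\begin{proof}
We first show that the algorithm is well defined and that all labelings have width at most $1$ (Lemmas~\ref{lem:capacity}--\ref{lem:build}). We then bound the final label of $c$ (Lemmas~\ref{lem:charge}--\ref{lem:expected}).

Say that a call of \textsc{Partition} is \emph{valid} if $\lambda$ has anchor $z$ and width at most $1-\eta/3$, and at least $N\ge1$ centers of $S$ are different from $z$. In a valid call, $R^*>0$ by (\ref{eq:scale}). The first lemma shows that records change the boxes very little.

\begin{lemma}\label{lem:capacity}
At every moment of a call, for every $R\ge0$ and every point $q$,
$$\diam Q_R(\tl)\le\diam Q_R(\lambda)+\eta R/3,\qquad\dist(q,Q_R(\tl))\ge\dist(q,Q_R(\lambda))-\eta R/4 .$$
\end{lemma}
\begin{proof}
Call a record \emph{small} if its value is at most $R$, that is, if $\near+\cross\le L$ with $L=(\eta R/6)^2$. Let $Y$ be the set of centers that have a small record. We may assume that $Y\neq\varnothing$. Choose a small record $(c,\omega)$ with the largest key.

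Every center that has a small record with a cut other than $\omega$ is counted in $\cross(c,\omega)\le L$. Among the small records with the cut $\omega$, let $(c'',\omega)$ have the largest relative distance. Every center that has a small record with $\omega$ is counted in $\near(c'',\omega)\le L$. Therefore $\sum_{y\in Y}\norm y^2\le2L$. Since $Q_R(\tl)=\bbox(Q_R(\lambda)\cup Y)$, the claim follows from Lemma~\ref{lem:box}(b) with $s=\sqrt2\,\eta R/6\le\eta R/4$.
\end{proof}

Next, we show that every remaining target has many admissible cuts.

\begin{lemma}\label{lem:admissible}
At every moment of a valid call and for every target $q\in M$, the cuts admissible for $q$ have $\nu$-measure at least $\eta^2R_q^2/8$.
\end{lemma}
\begin{proof}
For all $R<R_q$ close enough to $R_q$, we have $B_q=Q_R(\tl)$. By the minimality of $R_q$ and Lemma~\ref{lem:capacity}, $\dist(q,B_q)\ge3\eta R/4$ and $\diam B_q\le R$. The box $B_q$ contains the origin, so the dilation moves each of its points by at most $\eta R/4$. Letting $R\to R_q$, we find that $q$ is at distance at least $\eta R_q/2$ from the dilated box. Let $b_i\ge0$ be the extent of the dilated box in coordinate $i$ on the side of $q_i$. The cuts that satisfy (A1) have measure
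$$\sum_i(q_i^2-b_i^2)_+\ \ge\ \sum_i(|q_i|-b_i)_+^2\ \ge\ \eta^2R_q^2/4 .$$

Suppose that a cut $\omega=(i,\theta)$ satisfies (A1) but violates (A2) for some $c\in M$. Then $|\theta|\le|q_i|$, and one of the two terms on the left of (A2) exceeds $K\Phi u(c,\omega)/2$.

If it is the first term, then $u(c,\omega)<\delta$, where $\delta=2\norm q^2/(K\Phi)\le2/K\le1/2$. By (\ref{eq:window}) and a union bound over $c\in M$, these cuts have measure at most $8\delta\Phi=16\norm q^2/K$.

Suppose it is the second term. Let $\pi_i$ be the measure on $\bbR$ that puts mass $\norm{c'}^2$ at $c'_i$ for each $c'\in M$. Its total mass is $\Phi$. With $w=|c_i-\theta|$,
$$\pi_i([\theta-w,\theta+w])=\near(c,\omega)>\frac{K\Phi w}{2|\theta|}\ge2w\cdot\frac{K\Phi}{4|q_i|}.$$
By (\ref{eq:HL}), such thresholds $\theta$ have Lebesgue measure at most $12|q_i|/K$. The density of $\nu$ at these thresholds is at most $2|q_i|$. Summing over $i$, these cuts have measure at most $24\norm q^2/K$.

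In total, (A2) excludes measure at most $40\norm q^2/K\le160R_q^2/K=\eta^2R_q^2/8$, where we used (\ref{eq:scale}).
\end{proof}

While the loop of \textsc{Partition} runs, more than $N/2$ targets remain in $M$. So there is always a cut to draw, and each cut removes a target. We now check the recursion.

\begin{lemma}\label{lem:build}
Consider a call of \textsc{Build} with $m\ge2$ centers whose labeling has width at most $\sigma$, where $\sigma+5\eta\le1$. Then:
\begin{enumerate}
\item[(a)] its calls of \textsc{Partition} are valid, every cut has centers on both sides, and the center $h'$ in Step~2 exists;
\item[(b)] every child has at most $7m/8$ centers, one of which is its anchor, and a labeling of width at most $\sigma+5\eta$;
\item[(c)] in Step~2, $R^{**}\le R_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The call in Step~1 is valid because $N\le m-1$. Its main part always contains $h$, and at the end it has at most $m-N/2\le7m/8$ centers. By Lemma~\ref{lem:capacity}, the current labeling has width at most $\sigma+\eta/3$. For a piece $(P,q,\tl)$, we have $\dist(q,Q_{R_q}(\tl))\le\dist(q,Q_{R_q}(\lambda))\le\eta R_q$. So by (\ref{eq:move}), moving the anchor to $q$ adds at most $\eta$ to the width.

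Now suppose that Step~2 is executed for a piece $(P,q,\tl)$. Since $m-1\ge|P|>7m/8$, we have $m\ge9$, and hence $N\le|P|-1$. Let $Q=Q_{R^*}(\lambda)$, where $R^*$ refers to Step~1. Call a center of $P$ \emph{close} if its scale in Step~1 is at most $R^*$. Every close center is within $\eta R^*$ of $Q$. The number of centers of $P$ that are not close is at most $N-1<m/4<2|P|/7$.

Suppose that $\mu_i$ is at distance $a_i>0$ from the $i$-th side of $Q$. Then at least $|P|/2$ centers of $P$ are at distance at least $a_i$ from that side, and at least $|P|/2-2|P|/7=3|P|/14$ of them are close. Summing over $i$,
$$\frac{3|P|}{14}\,\dist(\mu,Q)^2\le\sum_{c\text{ close}}\dist(c,Q)^2\le|P|\,(\eta R^*)^2 .$$
Thus $\dist(\mu,Q)\le3\eta R^*$. Since $R_q\ge R^*$ and $Q\subset Q_{R_q}(\tl)$, statement (\ref{eq:move}) shows that $\lambda'$ has width at most $\sigma+\eta/3+3\eta$. So the second call is valid.

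We also have $Q\subset Q_{R_q}(\lambda')$, so every close center $c$ has $R'_c\le R_q$. Hence at most $N-1$ centers of $P$ have $R'_c>R_q$, which proves (c).

The anchor of the second call is a median, so each of its pieces has at most $|P|/2$ centers. Fewer than $N/2$ centers leave before the last cut. Therefore the main part always has more than $|P|/2-N/2$ centers. This number is at least $N-1$, because $3N-2\le(3m+1)/4\le7m/8<|P|$. At most $N-1$ centers have scale greater than $R^{**}$, so $h'$ exists. The final main part has at most $|P|-N/2\le7m/8$ centers. As in Step~1, the records add at most $\eta/3$ to the width, and the last move adds at most $\eta$. The total increase is at most $14\eta/3\le5\eta$.
\end{proof}

Since $\sum_\ell5\eta_\ell=\pi^2/12<1$, Lemma~\ref{lem:build} applies at every level by induction. So all labelings have width at most $1$, a call of \textsc{Build} at level $\ell$ has at most $(7/8)^\ell k$ centers, and every leaf contains exactly one center, its anchor.

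The algorithm makes $k-1$ cuts. The only points with finite labels are centers and at most one median per level. In each coordinate, the conditions (A1) and (A2) become linear in $\theta$ once we split the line at $0$, at the coordinates of the centers, and at their pairwise midpoints. So the admissible cuts form polynomially many intervals, and the running time is polynomial.

\medskip
Now fix $x$ and $c$. For a node that contains $x$ and has labeling $\lambda$, define
$$\rho=\begin{cases}0,&\text{if $c$ belongs to the node;}\\ \lambda(c),&\text{otherwise.}\end{cases}$$
At the root, $\rho=0$. At the leaf of $x$, the anchor is $T(x)$ and the width is at most $1$, so
\begin{equation}\label{eq:leaf}
\norm{x-T(x)}\le\norm{x-c}+\rho_{\mathrm{leaf}} .
\end{equation}

Consider a call of \textsc{Partition} on a node that contains $x$. Let $\omega_1,\omega_2,\dots$ be its cuts, $q_1,q_2,\dots$ their targets, and $M_j$ the main part just before $\omega_j$. We write $R_{q_j}$ for the scale of $q_j$ in this call. From now on, $\Lambda$ and $\cross$ denote the values at the \emph{end} of the call. The \emph{charge} of the call is $\Pi=\Pi_1+\Pi_2$, where
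$$
\Pi_1=\sum_{\substack{j:\ \omega_j\in\Sep(x,c)\\ c\in M_j}}\big(\Lambda(c,\omega_j)^2+R_{q_j}^2\big),
\qquad
\Pi_2=\sum_{\substack{j:\ \omega_j\in\Sep(x,c)\\ u(c,\omega_j)\ge\eta/8}}R_{q_j}^2 .
$$

\begin{lemma}\label{lem:charge}
Let $\rho$ refer to the input of the call. Let $\rho'$ refer to the part of the output that contains $x$, with the labeling that \textsc{Build} gives to that part. Then $\rho'^2\le\rho^2+\Pi$.
\end{lemma}
\begin{proof}
Let $S$ be the input set of centers. We may assume that $x$ and $c$ do not end in the same part, since otherwise $\rho'=0$. Define $\rho_0$ as follows.
\begin{itemize}
\item If $c\notin S$, let $\rho_0=\rho$. The current label of $c$ equals $\rho_0$ throughout the call.
\item If $c\in S$, let $\omega_J$ be the cut that separates $x$ from $c$ while both are in the main part, and let $\rho_0=\max(\Lambda(c,\omega_J),R_{q_J})$. Once the records of $\omega_J$ have been created, the current label of $c$ is always at most $\rho_0$.
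\end{itemize}
In both cases, $\rho_0^2\le\rho^2+\Pi_1$.

Suppose that $x$ stays in the main part. If the call is from Step~1 of \textsc{Build}, then no move follows, and $\rho'\le\rho_0$. If it is from Step~2, then $\rho'\le\max(\rho_0,R^{**})$, and we claim that $R^{**}\le\rho_0$. For $c\in S$, this holds because $q_J$ is a target. For $c\notin S$, we have $c\ne\mu$, since $\mu$ lies in the region of the node and $c$ does not. The move that created $\lambda'$ therefore raised the label of $c$ to at least the number $R_q$ of Step~2, and $R_q\ge R^{**}$ by Lemma~\ref{lem:build}(c).

Suppose instead that $x$ goes to the piece cut off by $\omega_j=(i,\theta)$. Then $\rho'\le\max(\rho_0,R_{q_j})$, and we are done if $R_{q_j}\le\rho_0$. Otherwise, either $c\notin S$ or $j>J$. So just before $\omega_j$ the label of $c$ is less than $R_{q_j}$, that is, $c\in B_{q_j}$. By (A1), the cut leaves $(1+\eta/4)c$ and $c$ on the side of the origin, while $x$ is on the other side. Hence $\omega_j\in\Sep(x,c)$ and
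$$u(c,\omega_j)\ge1-\frac{c_i}{\theta}\ge1-\frac1{1+\eta/4}\ge\frac\eta8 .$$
Thus $\rho'^2\le R_{q_j}^2\le\Pi_2$.
\end{proof}

It remains to bound the expected charge. Run the call with clocks, as in Section~\ref{sec:prelim}. Then $\nu_t$ is the restriction of $\nu$ to the admissible cuts, and in particular $\nu_t\le\nu$. Let $\tau$ be the time at which the call ends, and let $\Phi_t$ be the value of $\Phi$ just before time $t$. For $y\in S$, let $\tau_y$ be the time at which $y$ leaves the main part, or $\tau$ if it never does. Thus $y\in M_j$ exactly when $t_j\le\tau_y$. Put $A=64/\eta^2$.

\begin{lemma}\label{lem:life}
Let $y,y'\in S\setminus\{z\}$, and let $g\ge0$ and $G\ge0$ be fixed functions on $\Omega$ and $\Omega\times\Omega$. Then
\begin{align}
\E\int_0^\tau\Phi_t\,dt&\le A|S|,\label{eq:phi}\\
\E\sum_{j:\ y\in M_j}g(\omega_j)&\le\frac A{\norm y^2}\int g\,d\nu,\label{eq:one}\\
\E\sum_{\substack{j\ne j'\\ y\in M_j,\ y'\in M_{j'}}}G(\omega_j,\omega_{j'})&\le\frac{2A^2}{\norm y^2\norm{y'}^2}\iint G\,d\nu\,d\nu .\label{eq:two}
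\end{align}
\end{lemma}
\begin{proof}
We first show that for every stopping time $s$,
\begin{equation}\label{eq:life}
\E[(\tau_y-s)_+\mid\calF_s]\le A/\norm y^2 .
\end{equation}
If $y$ is a target, then by Lemma~\ref{lem:admissible} and (\ref{eq:scale}) it leaves the main part at rate at least $\eta^2R_y^2/8\ge\eta^2\norm y^2/32$, which gives (\ref{eq:life}). If $y$ is not a target, then $\norm y\le2R_y\le2R^*$. Until time $\tau$, more than $N/2$ targets remain, and each of them leaves at rate at least $\eta^2(R^*)^2/8$. At most $N$ targets leave in total. By (\ref{eq:comp}),
$$\frac N2\cdot\frac{\eta^2(R^*)^2}8\cdot\E[(\tau-s)_+\mid\calF_s]\le N .$$
Since $\tau_y\le\tau$, this gives (\ref{eq:life}) again.

Inequality (\ref{eq:phi}) follows because $\int_0^\tau\Phi_t\,dt=\sum_{y\in S}\norm y^2\tau_y$. By (\ref{eq:comp}) and (\ref{eq:life}), for every $\calF_s$-measurable function $g\ge0$,
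\begin{equation}\label{eq:cond}
\E\Big[\sum_{j:\ s<t_j\le\tau_y}g(\omega_j)\Bigm|\calF_s\Big]\le\frac A{\norm y^2}\int g\,d\nu .
\end{equation}
The case $s=0$ is (\ref{eq:one}). For the terms of (\ref{eq:two}) with $j<j'$, apply (\ref{eq:cond}) to $y'$ with $s=t_j$ and $g=G(\omega_j,\cdot)$, and then apply (\ref{eq:one}) to $y$. This bounds their expected sum by half of the right-hand side. The terms with $j>j'$ are symmetric.
\end{proof}

\begin{lemma}\label{lem:expected}
For every valid call, $\E[\Pi]\le O(\eta^{-6})\cdot|S|\cdot\norm{x-c}^2$.
\end{lemma}
\begin{proof}
Write $v=\norm{x-c}$. By (\ref{eq:comp}), (\ref{eq:identity}), and (\ref{eq:phi}),
\begin{equation}\label{eq:basic}
\E\sum_{j:\ \omega_j\in\Sep(x,c)}\Phi_{t_j}\,u(c,\omega_j)\le A|S|v^2 .
\end{equation}
By (\ref{eq:scale}), every term of $\Pi_2$ satisfies $R_{q_j}^2\le\Phi_{t_j}/\eta^2\le8\Phi_{t_j}u(c,\omega_j)/\eta^3$. So $\E[\Pi_2]\le8A|S|v^2/\eta^3$.

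If $c\notin S$, then $\Pi_1=0$. Let $c\in S$, and let $\mathcal J$ be the set of indices in the sum $\Pi_1$. By (\ref{eq:scale}) and (A2), for $j\in\mathcal J$,
\begin{align*}
\Lambda(c,\omega_j)^2+R_{q_j}^2&\le\frac{36}{\eta^2}\Big(\norm{q_j}^2+\near(c,\omega_j)+\cross(c,\omega_j)\Big)\\
&\le\frac{36}{\eta^2}\Big(K\Phi_{t_j}u(c,\omega_j)+\cross(c,\omega_j)\Big).
\end{align*}
By (\ref{eq:basic}), the first terms contribute at most $36KA|S|v^2/\eta^2$ in expectation. We claim that
\begin{equation}\label{eq:cross}
\E\sum_{j\in\mathcal J}\cross(c,\omega_j)\le18A^2|S|v^2 .
\end{equation}
Since $K$ and $A$ are $O(\eta^{-2})$, this will prove the lemma.

By (A2), every record of a center other than $z$ has a positive key. So if $c=z$, the left side of (\ref{eq:cross}) is zero. Let $c\ne z$, and fix $c'\in S\setminus\{z\}$. Define $\delta(\omega)=\kappa(c,\omega)/\norm{c'}^2$. By (\ref{eq:identity}),
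$$\int_{\Sep(x,c)}\delta\,d\nu=\frac{\norm c^2v^2}{\norm{c'}^2}.$$
The center $c'$ is counted in $\cross(c,\omega_j)$ exactly when there is an index $j'\ne j$ with $c'\in M_{j'}$ and $u(c',\omega_{j'})\le\delta(\omega_j)$. We bound the expected number of $j\in\mathcal J$ for which this happens.

The number of $j\in\mathcal J$ with $\delta(\omega_j)>1/2$ is at most $\sum_{j\in\mathcal J}2\delta(\omega_j)$. By (\ref{eq:one}), its expectation is at most $2Av^2/\norm{c'}^2$. For the remaining indices, apply (\ref{eq:two}) to $y=c$, $y'=c'$, and
$$G(\omega,\omega')=\ind\big\{\omega\in\Sep(x,c),\ \ u(c',\omega')\le\delta(\omega)\le1/2\big\}.$$
By (\ref{eq:window}),
$$\iint G\,d\nu\,d\nu\le8\norm{c'}^2\int_{\Sep(x,c)}\delta\,d\nu=8\norm c^2v^2 .$$
So the expected number of these indices is at most $16A^2v^2/\norm{c'}^2$. Each time $c'$ is counted, it adds $\norm{c'}^2$. Thus $c'$ contributes at most $(2A+16A^2)v^2\le18A^2v^2$ to the left side of (\ref{eq:cross}). Summing over $c'$ proves the claim.
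\end{proof}

At level $\ell$, the point $x$ takes part in at most two calls of \textsc{Partition}, each with at most $(7/8)^\ell k$ centers. Apply Lemma~\ref{lem:charge} along the path of $x$, and apply Lemma~\ref{lem:expected} to each call, conditionally on its input. We get
$$\E[\rho_{\mathrm{leaf}}^2]\le\sum_{\ell\ge0}O\big((\ell+1)^{12}\big)\Big(\frac78\Big)^{\ell}k\,\norm{x-c}^2=O(k)\cdot\norm{x-c}^2 .$$
Together with (\ref{eq:leaf}), this proves Theorem~\ref{thm:means-point}.
\end{proof}

\section{Algorithm for $k$-medians in $\ell_p$}\label{sec:medians}

In this section, we prove Theorem~\ref{thm:medians}. All norms and distances are now in $\ell_p$. The algorithm is shown in Figure~\ref{fig:medians}. It uses the cut density of \citet{MS21} and \citet{MPS25}, but it recomputes the median after every cut. Almost surely each cut has centers on both sides, so the algorithm makes $k-1$ cuts and runs in polynomial time.

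\begin{figure}[ht]
\begin{framed}
\noindent\textsc{Split}$(S)$

\smallskip\noindent If $|S|=1$, stop. Otherwise:
\begin{enumerate}
\item Compute a median $z$ of $S$.
\item Let $\nu_S$ be the measure with density $p\,|\theta-z_i|^{p-1}$ on the cuts $(i,\theta)$ that cross $\bbox(S)$.
\item Draw a cut with probability proportional to $\nu_S$, and call \textsc{Split} on both sides.
\end{enumerate}
\end{framed}
\caption{Threshold tree construction for $k$-medians in $\ell_p$. The first call is \textsc{Split}$(C)$.}\label{fig:medians}
\end{figure}

\begin{theorem}\label{thm:medians-point}
For every set $C$ of at most $k$ centers, where $k\ge2$, and every $x\in\bbR^d$, the tree $T$ returned by \textsc{Split}$(C)$ satisfies
$$\E\norm{x-T(x)}\le200\,p\log_2k\,\big(\ln(4\log_2k)\big)^{1/p}\cdot\min_{c\in C}\norm{x-c}.$$
\end{theorem}

\begin{proof}
Let $L=\log_2k$ and $\alpha=200\,pL(\ln4L)^{1/p}$. We use induction on $|C|$, with $k$ fixed. The case $|C|=1$ is trivial. Let $c$ be the center closest to $x$, and let $v=x-c$. We may assume that $v\ne0$.

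Follow the path of $x$ with clocks. Let $S_t$ be the node that contains $x$ just before time $t$, let $z_t$ be its median, and let $D_t$ be the largest distance between two of its centers. Let $\tau$ be the time at which $x$ is separated from $c$ or reaches a leaf. For $t\le\tau$, let $W_t$ be the set of cuts in $\Sep(x,c)$ that cross $\bbox(S_t)$; for $t>\tau$, let $W_t=\varnothing$. For $\omega\in W_t$, let $\Delta_t(\omega)$ be the distance from $x$ to the closest center of $S_t$ on the same side of $\omega$ as $x$. As $t$ grows, $D_t$ and $W_t$ decrease and $\Delta_t(\omega)$ increases, all in the weak sense. Define the penalty
$$P_t(\omega)=\begin{cases}\min\big(D_t,\ \alpha\Delta_t(\omega)\big),&\text{if }\omega\in W_t\text{ and }D_t>\norm v;\\0,&\text{otherwise.}\end{cases}$$

Suppose that a cut $\omega\in W_t$ is made at time $t$. Then the final cost of $x$ is at most $\norm v+D_t$, by the triangle inequality. Its conditional expectation is also at most $\alpha\Delta_t(\omega)$, by the induction hypothesis for the new node. So this expectation is at most $2\norm v+P_t(\omega)$. If no such cut is ever made, the cost is $\norm v$. By (\ref{eq:comp}),
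$$\E\norm{x-T(x)}\le2\norm v+\E\int_0^\infty\sum_i\int P_t(i,\theta)\;p\,|\theta-z_{t,i}|^{p-1}\,d\theta\,dt .$$
Here and below, $i$ ranges over the coordinates with $v_i\ne0$, and $\theta$ ranges between $c_i$ and $x_i$. Write $d\theta=|v_i|\cdot d\theta/|v_i|$. Apply H\"older's inequality with respect to the randomness, $dt$, the sum over $i$, and $d\theta/|v_i|$, all at once. We get
\begin{equation}\label{eq:holder}
\E\norm{x-T(x)}\le2\norm v+p\,I_1^{1-1/p}I_2^{1/p},
\end{equation}
where
\begin{align*}
I_1&=\E\int_0^\infty\sum_i\int\ind\{(i,\theta)\in W_t\}\,|\theta-z_{t,i}|^p\,\frac{d\theta}{|v_i|}\,dt,\\
I_2&=\sum_i|v_i|^p\int\E\Big[\int_0^\infty P_t(i,\theta)^p\,dt\Big]\frac{d\theta}{|v_i|}.
\end{align*}

\begin{lemma}\label{lem:I1}
We have $I_1\le2L$.
\end{lemma}
\begin{proof}
Let $\hat x_t$ be the coordinate-wise projection of $x$ onto $\bbox(S_t)$. If $(i,\theta)\in W_t$, then $\theta$ lies between $c_i$ and $\hat x_{t,i}$. Hence
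$$I_1\le\E\int_0^\tau\big(\norm{c-z_t}^p+\norm{\hat x_t-z_t}^p\big)\,dt .$$
The two terms in the integrand are the $\nu_{S_t}$-measures of $\Sep(c,z_t)$ and $\Sep(x,z_t)$. By (\ref{eq:comp}), the right side is the expected number of cuts up to time $\tau$ that separate $c$ from the current median, plus the same number for $x$. A cut that separates a point from the median leaves that point with at most half of the centers. So each of the two numbers is at most $\log_2k$.
\end{proof}

\begin{lemma}\label{lem:I2}
For every $\omega\in\Omega$, we have $\E\int_0^\infty P_t(\omega)^p\,dt\le2^{p-1}(1+2\ln k)(1+p\ln2\alpha)$.
\end{lemma}
\begin{proof}
Let $H=\sup_t tD_t^p$. Whatever the median is, an interval of length $w$ has measure at least $2(w/2)^p$ under the density $p|\theta-z_i|^{p-1}$. So while two centers $a$ and $b$ are both in $S_t$, they are separated at rate at least $2^{1-p}\norm{a-b}^p$. The probability that both are still in $S_t$ after time $2^{p-1}s/\norm{a-b}^p$ is therefore at most $e^{-s}$. By a union bound over pairs, $\Pr[H>2^{p-1}s]\le k^2e^{-s}$. Hence $\E[H]\le2^{p-1}(1+2\ln k)$.

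We may assume that $P_t(\omega)>0$ for some $t>0$. All the processes above are left-continuous step functions, so there is a last such time $t^*$. For $t\le t^*$,
$$\Delta_t(\omega)\le\Delta_{t^*}(\omega)\le\norm v+D_{t^*}\le2D_{t^*}.$$
Therefore $P_t(\omega)^p\le\min\big(H/t,\ (2\alpha)^pH/t^*\big)$. The integral of this bound over $[0,t^*]$ equals $H(1+p\ln2\alpha)$. Taking expectations proves the lemma.
\end{proof}

By Lemma~\ref{lem:I2}, $I_2\le2^{p-1}(1+2\ln k)(1+p\ln2\alpha)\norm v^p$. We substitute this and Lemma~\ref{lem:I1} into (\ref{eq:holder}), and use $1+2\ln k\le3L$ and $p^{1/p}\le3/2$:
$$\frac{\E\norm{x-T(x)}}{\norm v}\le2+6pL\,(1+p\ln2\alpha)^{1/p}\le11\,pL\,(\ln6\alpha)^{1/p}.$$
Since $\ln4L\ge1$, we have $\ln6\alpha\le\ln1200+\ln p+2\ln4L\le11\,p\ln4L$. So the right side is at most
$$11\cdot11\cdot\tfrac32\cdot pL(\ln4L)^{1/p}\le\alpha .$$
This completes the induction. Summing over $x\in X$ gives Theorem~\ref{thm:medians}.
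\end{proof}

\begin{thebibliography}{99}

\bibitem[Br\'emaud(1981)]{Bremaud}
P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem[Charikar and Hu(2022)]{CH22}
M.~Charikar and L.~Hu. Near-optimal explainable $k$-means for all dimensions. In \emph{SODA}, 2022.

\bibitem[Dasgupta et~al.(2020)]{DFMR20}
S.~Dasgupta, N.~Frost, M.~Moshkovitz, and C.~Rashtchian. Explainable $k$-means and $k$-medians clustering. In \emph{ICML}, 2020. arXiv:2002.12538.

\bibitem[Esfandiari et~al.(2022)]{EMN22}
H.~Esfandiari, V.~Mirrokni, and S.~Narayanan. Almost tight approximation algorithms for explainable clustering. In \emph{SODA}, 2022. arXiv:2107.00774.

\bibitem[Gamlath et~al.(2021)]{GJPS21}
B.~Gamlath, X.~Jia, A.~Polak, and O.~Svensson. Nearly-tight and oblivious algorithms for explainable clustering. In \emph{NeurIPS}, 2021. arXiv:2106.16147.

\bibitem[Gupta et~al.(2023)]{GPSY23}
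A.~Gupta, M.~R. Pittu, O.~Svensson, and R.~Yuan. The price of explainability for clustering. In \emph{FOCS}, 2023. arXiv:2304.09743.

\bibitem[Kulkarni(2026)]{Kul26}
J.~Kulkarni. Early discoveries of Algorithmist I: Promise of provable algorithm synthesis at scale. arXiv:2603.22363, 2026.

\bibitem[Laber and Murtinho(2021)]{LM21}
E.~Laber and L.~Murtinho. On the price of explainability for some clustering problems. In \emph{ICML}, 2021. arXiv:2101.01576.

\bibitem[Makarychev et~al.(2025)]{MPS25}
K.~Makarychev, I.~Papanikolaou, and L.~Shan. Dynamic algorithm for explainable $k$-medians clustering under $\ell_p$ norm. In \emph{NeurIPS}, 2025. arXiv:2512.01150.

\bibitem[Makarychev and Shan(2021)]{MS21}
K.~Makarychev and L.~Shan. Near-optimal algorithms for explainable $k$-medians and $k$-means. In \emph{ICML}, 2021. arXiv:2107.00798.

\bibitem[Makarychev and Shan(2022)]{MS22}
K.~Makarychev and L.~Shan. Explainable $k$-means: Don't be greedy, plant bigger trees! In \emph{STOC}, 2022.

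\bibitem[Makarychev and Shan(2023)]{MS23}
K.~Makarychev and L.~Shan. Random cuts are optimal for explainable $k$-medians. In \emph{NeurIPS}, 2023.

\bibitem[Rudin(1987)]{Rudin}
W.~Rudin. \emph{Real and Complex Analysis}. McGraw-Hill, third edition, 1987.

\end{thebibliography}
\end{document}
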